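\documentclass[aps,prd,a4paper,eqsecnum,nofootinbib,onecolumn,amsfonts,amssymb,amsmath]{revtex4}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{Thermodynamics and naked singularities in static space-times without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The surface gravity diverges on the naked singularity of the Gamma-metric. We prove that this is the general behaviour of static, asymptotically flat vacuum fields of finite topology whose redshift becomes infinite on an inner boundary. No symmetry is assumed, and the boundary need not be regular or connected. Unless the field is Schwarzschild, the mass-averaged surface gravity diverges at least as a power of the redshift, and the associated effective area tends to zero. With an electric field whose potential is constant on the boundary, the averaged surface gravity has a finite positive limit only for non-extremal Reissner-Nordstr\"om black holes, tends to zero only for Majumdar-Papapetrou black holes, and diverges in every other case.
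\end{abstract}

\maketitle

\section{Black Hole Mechanics and Naked Singularities}

\noindent The laws of black hole mechanics \cite{BCH} assign a temperature and an entropy to a regular horizon, through its surface gravity and its area. Lochan, Malafarina and Singh \cite{LMS} asked what becomes of these quantities when the surface of infinite redshift is a naked singularity. For the Gamma-metric they found an infinite surface gravity together with a vanishing area, and they argued that this combination conflicts with the strong form of the third law. They suggested that other static, axially symmetric vacuum metrics should behave in the same way, and that the behaviour might be typical of naked singularities.

Three groups of results bear on this suggestion.

(i) The statement about the area cannot hold in general. The area of the equipotential surfaces diverges at the Curzon singularity \cite{Stachel}, and it does not tend to zero in the Gamma-metric itself when $\gamma\geq2$ (see \cite{KH} and Sec.~\ref{examples}). A general statement needs a different measure of size.

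(ii) The uniqueness theorems show that a static field with a regular horizon is one of the known black holes, in vacuum \cite{Israel,Robinson,BM,Chrusciel} and with charge \cite{Israel2,CN,CT}. They assume that the metric extends smoothly to the horizon or, in Israel's version, that the curvature is bounded and the equipotentials are regular spheres. Recent results on rotating black holes \cite{HKWX,HLZ} also assume regular horizons. These theorems leave open whether a singular boundary could have a finite temperature.

(iii) Anderson \cite{Anderson} has studied static vacuum fields with singular boundaries and has bounded their curvature from above. Barcel\'o, Carballo-Rubio and Liberati \cite{BCL} have obtained lower bounds at large redshift, perturbatively around spherical symmetry.

In this paper we treat singular boundaries without symmetry or smallness assumptions. Let $N$ be the norm of the static Killing field. The function $\kappa=|\nabla N|$ is the redshifted acceleration of static observers, and it is the surface gravity used in \cite{LMS}. The Komar mass of an element of an equipotential surface $S_N$ is $\kappa\,dA/4\pi$. We average $\kappa$ with this weight, and define an effective area so that Smarr's relation holds:
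\begin{equation}\label{def}
\bar\kappa=\frac{\int_{S_N}\kappa^2\,dA}{\int_{S_N}\kappa\,dA}\;,\qquad
\A=\frac1{\bar\kappa}\int_{S_N}\kappa\,dA\;.
\end{equation}
When $\kappa$ is constant on the surface, these are the usual surface gravity and area. Under the hypotheses (a)--(d) of Sec.~\ref{hyp} we prove two results.

\medskip\noindent{\bf Theorem 1.} {\it In vacuum the limit
\begin{equation}\label{alpha}
\alpha=\lim_{N\to0}\frac{\ln\bar\kappa}{\ln(1/N)}=\lim_{N\to0}\frac{\ln\A}{\ln N}
\end{equation}
exists in $[0,\infty]$, and $\alpha=0$ if and only if the space-time is the Schwarzschild exterior. In every other case $\bar\kappa\to\infty$ and $\A\to0$ at least as fast as a power of $N$, and $N^{4+4b}R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ is unbounded for every $b<\alpha$.}

\medskip\noindent{\bf Theorem 2.} {\it Let an electrostatic field of total charge $q$ be present, with a potential that tends to a single constant as $N\to0$. Then $|q|\leq m$, where $m$ is the mass, and exactly one of the following holds as $N\to0$.
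\begin{itemize}
\item[(i)] $\bar\kappa$ has a finite positive limit, and the space-time is the Reissner-Nordstr\"om exterior with $|q|<m$.
\item[(ii)] $\bar\kappa\to0$, and the space-time is the exterior of finitely many Majumdar-Papapetrou black holes.
\item[(iii)] $\bar\kappa\to\infty$ and $\A\to0$. The rate is at least a power of $1/N$ if $|q|<m$, and at least exponential in $1/N$ if $|q|=m$.
\end{itemize}}

Theorem 1 is also a uniqueness theorem with no regularity assumption at the horizon. In particular Israel's bound on the Kretschmann scalar can be weakened to $O(N^{-4})$, and the equipotentials need not be regular, spherical or connected. The Gamma-metric will show that the power $4$ is the best possible.

\section{Static Vacuum Metrics}

\noindent A static line element is $ds^2=-N^2dt^2+g$, where $g$ is a Riemannian metric on a three-manifold $\M$. The vacuum equations are
\begin{equation}\label{vac}
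N\,\Ric=\nabla\nabla N\;,\qquad \nabla^2N=0\;.
\end{equation}
Here $\nabla\nabla$ is the Hessian and $\nabla^2$ the Laplacian of $g$. The scalar curvature of $g$ vanishes, and the Kretschmann scalar of the space-time is $8|\Ric|^2$.

\subsection{Infinite-redshift boundary}\label{hyp}

We make the following assumptions.
\begin{itemize}
\item[(a)] $\M$ is connected, oriented and without boundary. On it $g$ and $N>0$ are smooth and satisfy the field equations.
\item[(b)] $\M$ contains a closed end $\{r\geq1\}$, diffeomorphic to the exterior of a ball, on which
\[
g_{ik}=(1+2m/r)\delta_{ik}+O(r^{-2})\;,\qquad N=1-m/r+O(r^{-2})\;,
\]
with the corresponding decay of derivatives. We extend $r$ so that $r<1$ on the rest of $\M$, and choose the unit of length so that the spheres of constant $r\geq1$ have positive mean curvature.
\item[(c)] The core $\{r\leq1\}$ is not compact, but its intersection with $\{N\geq\epsilon\}$ is compact for every $\epsilon>0$.
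\item[(d)] The second Betti number $n=\dim H_2(\M;\mathbb R)$ is finite.
\end{itemize}
Condition (c) says that the redshift is infinite wherever the core terminates. Nothing is assumed there about curvature, area or completeness. Condition (d) holds, for instance, if $\M$ is the complement in $\mathbb R^3$ of finitely many disjoint points, rods, rings or solid bodies.

By the maximum principle $0<N<1$, so the surfaces $S_N$ are compact. Gauss' theorem gives
\begin{equation}\label{komar}
\int_{S_N}\kappa\,dA=4\pi m>0\;.
\end{equation}
Solutions of \eqref{vac} are analytic \cite{MzH}, so the critical values of $N$ do not accumulate in $(0,1)$ \cite{Soucek}. Surface integrals are always taken at regular values.

The components of $S_N$ are linearly independent in $H_2(\M;\mathbb R)$. Otherwise some of them would bound a compact region, on which the harmonic function $N$ would be constant. Hence there are at most $n$ of them, and the Euler characteristic obeys
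\begin{equation}\label{euler}
\chi(S_N)\leq 2n\;.
\end{equation}

\subsection{Surface gravity on the equipotential surfaces}\label{mono}

Let $\nu=\nabla N/\kappa$. Let $h$, $H$, $K$ and $D$ be the second fundamental form, its trace, the Gauss curvature and the gradient of $S_N$. Equations \eqref{vac} and the Gauss equation give
\begin{equation}\label{gauss}
\partial_\nu\kappa=N\,\Ric(\nu,\nu)=-H\kappa\;,\qquad
|h|^2=H^2+\frac{2H\kappa}{N}-2K\;.
\end{equation}
We put $\tau=\ln(1/N)$, denote $d/d\tau$ by a dot, and define
\begin{equation}
F=\int_{S_N}\kappa^2dA=4\pi m\bar\kappa\;,\qquad
Y=\frac1N\int_{S_N}H\kappa\,dA\;,\qquad
W=\int_{S_N}H^2dA\;.
\end{equation}
The next two identities are of the kind used by Israel and Robinson \cite{Israel,Robinson} and developed by Agostiniani and Mazzieri \cite{AM}. Those authors evaluate them on a regular boundary, whereas we use them to find a growth rate.

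Integrating $\dv(\kappa\nabla N)=\nabla\kappa\cdot\nabla N$ between two equipotentials shows that $F$ is locally Lipschitz, with
\begin{equation}\label{Fdot}
\dot F=N^2Y\;.
\end{equation}
For $\kappa_\epsilon=(\kappa^2+\epsilon)^{1/2}$, Bochner's formula and \eqref{vac} give
\begin{equation}\label{bochner}
\dv\left(\frac{\nabla\kappa_\epsilon}{N}\right)=\frac{|\nabla\nabla N|^2-|\nabla\kappa_\epsilon|^2}{N\kappa_\epsilon}\geq0\;.
\end{equation}
Where $\kappa\neq0$ we have $|\nabla\nabla N|^2-|\nabla\kappa|^2=\kappa^2|h|^2+|D\kappa|^2$. We integrate \eqref{bochner} between two regular equipotentials and let $\epsilon\to0$. This shows that $Y$ can only jump upwards as $\tau$ crosses a critical value, and that elsewhere
\begin{equation}\label{Ydot}
\dot Y=\int_{S_N}\left(|h|^2+|D\ln\kappa|^2\right)dA\geq\frac W2\;.
\end{equation}
By (b), $Y\to0$ as $\tau\to0$, and $\dot Y>0$ for small $\tau$. Therefore $Y>0$ everywhere and $F$ increases with $\tau$.

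Inserting \eqref{gauss} in \eqref{Ydot}, and using the Gauss-Bonnet theorem and \eqref{euler}, we find $\dot Y\geq W+2Y-8\pi n$. The Cauchy-Schwarz inequality gives $N^2Y^2\leq WF$. The running exponent $\beta=\dot F/F=N^2Y/F>0$ thus satisfies
\begin{equation}\label{betadot}
\dot\beta=\frac{N^2}{F}(\dot Y-2Y)-\beta^2\geq-\frac{8\pi nN^2}{F}\;.
\end{equation}
It follows that
\begin{equation}\label{Q}
Q=\left(1+\frac\beta2\right)^2-\frac{4\pi nN^2}{F}
\end{equation}
is non-decreasing in $\tau$, because its jumps are upwards and
$\dot Q=(1+\beta/2)(\dot\beta+8\pi nN^2/F)\geq0$.

Since $F$ increases, the last term of \eqref{Q} tends to zero. Hence $\beta$ has a limit $\alpha\in[0,\infty]$, and integrating $\beta=d\ln F/d\tau$ proves \eqref{alpha}. Moreover each equipotential gives a lower bound for the exponent:
\begin{equation}\label{bound}
(1+\alpha/2)^2\geq Q(\tau)\;.
\end{equation}
For the Schwarzschild metric $F=\pi(1-N^2)^2$, $Q=1$ and $\alpha=0$.

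Suppose conversely that $\alpha=0$. Then $Q\leq1$, so $\beta\leq4\pi nN^2/F$, which means that $Y\leq4\pi n$. By \eqref{Ydot} we get $\int_0^\infty W\,d\tau\leq8\pi n$. So there are regular values $N_j\to0$ with
\begin{equation}\label{willmore}
\int_{S_{N_j}}H^2\,dA\longrightarrow0\;.
\end{equation}

\subsection{The case of vanishing exponent}

We now show that \eqref{willmore} forces the metric to be Schwarzschild. For an exactly minimal boundary one would use the doubling argument of Bunting and Masood-ul-Alam \cite{BM}, in the form given by Bray \cite{Bray}. Miao \cite{MiaoCap} has a mass-capacity inequality with an error term in $\int H^2$, but it requires a connected boundary and trivial relative homology. Here the topology is arbitrary, and the geometry near $S_{N_j}$ may degenerate. We shall trade the mean curvature for a scalar curvature that is small in $L^2$, and then apply a mass formula for which this is enough. Three published results are used.

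\begin{itemize}
\item[(HI)] A smooth closed surface bounding the exterior part of an asymptotically flat three-manifold has a least-area enclosure. The enclosure is $C^{1,1}$. Its mean curvature vanishes off the original surface, and equals that of the original surface almost everywhere on the contact set (Ref.~\cite{HI}, Theorem 1.3 and Eq.~(1.15)).
\item[(M)] Let two manifolds be glued along isometric compact boundaries. Suppose that the sum of the two mean curvatures, each taken with the normal pointing into its own manifold, is non-positive. Then the metric can be smoothed within an arbitrarily thin strip, by a uniformly small change, with the scalar curvature bounded below independently of the width (Ref.~\cite{MiaoCorner}, Proposition 3.1).
\item[(BKKS)] Each end of a complete asymptotically flat three-manifold has an exterior region, which contains no other end and has a compact minimal boundary (Ref.~\cite{HI}, Lemma 4.1). Let $u$ be harmonic on that region, satisfy Neumann conditions, and be asymptotic to a coordinate function. Then, whatever the sign of the scalar curvature $R$,
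\begin{equation}\label{bkks}
16\pi\, m_{\rm ADM}\geq\int\left(\frac{|\nabla\nabla u|^2}{|\nabla u|}+R\,|\nabla u|\right)dV
\end{equation}
(Ref.~\cite{BKKS}, Theorem 1.2).
\end{itemize}
Below, $C$ denotes positive constants independent of $j$, and $\nu$ is the normal pointing towards infinity.

\medskip\noindent{\it Step 1: a trace inequality.} Take the least-area enclosure $\Gamma$ of $S_{N_j}$, and call its exterior $\Omega$, which is connected. For large $j$ the mean convex spheres are barriers, so $\Gamma$ lies in $r\leq1$. Its area is at most that of the sphere $r=1$.

Let $f\geq0$ be Lipschitz with compact support in $\overline\Omega$. Pushing $\Gamma$ across the set $\{f>s\}$ cannot reduce its area, so the area of $\Gamma\cap\{f>s\}$ is at most that of $\{f=s\}$. Integrating over $s$ with the coarea formula gives $\int_\Gamma f\leq\int_\Omega|\nabla f|$.

Now write $\Gamma$ as a graph over a nearby smooth surface, and mollify. The approximations converge in $C^1$ and in $W^{2,2}$. They are therefore images of $\Gamma$ under diffeomorphisms $C^1$-close to the identity, and their integrals of $H^2$ converge. By (HI) and \eqref{willmore} we obtain smooth surfaces $\Gamma_j\subset\{r<2\}$, with connected exteriors $\Omega_j$, such that
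\begin{equation}\label{trace}
|\Gamma_j|\leq C\;,\qquad \int_{\Gamma_j}H^2dA\to0\;,\qquad
\int_{\Gamma_j}f\,dA\leq2\int_{\Omega_j}|\nabla f|\,dV\;.
\end{equation}

\medskip\noindent{\it Step 2: removing the mean curvature.} Put $\eta_j=(H^2+1/j)^{1/2}$ on $\Gamma_j$, so that $\|\eta_j\|_{L^2}\to0$. For $v\in W^{1,2}(\Omega_j)$ vanishing on $r\geq5$ define
\begin{equation}
E(v)=\int_{\Omega_j}\left(4|\nabla v|^2+\frac{v^6}6\right)dV\;,\qquad
J(v)=E(v)-\int_{\Gamma_j}\eta_j(2v+v^2)\,dA\;.
\end{equation}
Taking $f=v^4$ in \eqref{trace} gives $\int_{\Gamma_j}v^4\leq8\int|v|^3|\nabla v|\leq5E$. H\"older's inequality then yields
\begin{equation}\label{coercive}
J\geq E-C\|\eta_j\|_{L^2}\left(E^{1/4}+E^{1/2}\right)\;.
\end{equation}
Thus $J$ is coercive. As $E$ is convex and the trace map into $L^2(\Gamma_j)$ is compact, $J$ has a minimizer $v_j$. We may take $v_j\geq0$, because $J(|v|)\leq J(v)$. It solves
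\begin{equation}\label{EL}
8\nabla^2v_j=v_j^5\quad(r<5)\;,\qquad 4\partial_\nu v_j=-\eta_j(1+v_j)\quad\mbox{on }\Gamma_j\;.
\end{equation}
Being a non-negative subsolution of a linear Robin problem, $v_j$ is bounded, and hence smooth up to $\Gamma_j$. From $J(v_j)\leq J(0)=0$ and \eqref{coercive} we get $E(v_j)\to0$. The mean value inequality and interior estimates then give $v_j\to0$ in $C^2$ on the fixed shell $3\leq r\leq4$.

Fix a cut-off $0\leq\zeta\leq1$, equal to $1$ for $r\leq3$ and to $0$ for $r\geq4$. Set $\varphi_j=1+\zeta v_j$ and $g_j=\varphi_j^4g$. By \eqref{EL} the mean curvature of $\Gamma_j$ in $g_j$ is $\varphi_j^{-2}(H-\eta_j)<0$. The scalar curvature $R_j=-8\varphi_j^{-5}\nabla^2\varphi_j$ vanishes for $r\geq4$ and tends to zero uniformly on the shell. In the remaining region
\begin{equation}\label{Rsmall}
\int_{r\leq3}R_j^2\,dV_{g_j}=\int_{r\leq3}\frac{v_j^{10}}{(1+v_j)^4}\,dV\leq6E(v_j)\;.
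\end{equation}
So $\|R_j\|_{L^2(g_j)}\to0$.

\medskip\noindent{\it Step 3: doubling.} Let $V_j=1-c_j/r+\dots$ be the $g_j$-harmonic function on $\Omega_j$ that vanishes on $\Gamma_j$. The capacity $4\pi c_j$ is the least Dirichlet energy for these boundary values, and a fixed test function gives $c_j\leq C$. Since $\varphi_j\geq1$, the capacity in $g_j$ is at least the capacity in $g$. The $g$-harmonic function with the same boundary values lies below $N=1-m/r+\dots$, and therefore
\begin{equation}\label{cap}
m\leq c_j\leq C\;.
\end{equation}
If $1-V_j$ were small at one point of the sphere $r=5$, it would be small on the whole sphere by Harnack's inequality. The maximum principle in $r\geq5$ would then make $c_j$ small, contrary to \eqref{cap}. Hence $1-V_j\geq1/C$ on that sphere and, by the maximum principle, on all of $\Omega_j\cap\{r\leq5\}$.

Glue two copies $\Omega_j^\pm$ of $\Omega_j$ along $\Gamma_j$, with the metric
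\begin{equation}
G_j=\psi_j^4\,g_j\;,\qquad \psi_j=\frac{1+j^{-1}\pm V_j}{2+j^{-1}}\quad\mbox{on }\Omega_j^\pm\;.
\end{equation}
The result is complete and has two asymptotically flat ends. By \eqref{cap} the mass of the end in $\Omega_j^+$ is
\begin{equation}\label{mj}
m_j=m-\frac{2c_j}{2+j^{-1}}\leq\frac m{2j}\;.
\end{equation}
The scalar curvature is $\psi_j^{-4}R_j$. Its squared $L^2$ norm is $\int\psi_j^{-2}R_j^2\,dV_{g_j}$, which tends to zero because $\psi_j\geq1/C$ on the support of $R_j$. The terms in $\partial_\nu V_j$ cancel in the sum of the two mean curvatures of $\Gamma_j$, so this sum is negative. Applying (M) in a sufficiently thin strip, we may assume that $G_j$ is smooth and that the negative part $R_j^-$ of its scalar curvature satisfies
\begin{equation}\label{Rminus}
\|R_j^-\|_{L^2(G_j)}\to0\;.
\end{equation}

\medskip\noindent{\it Step 4: flatness of the limit.} In this step the regions $r>{\rm const}$ are those of $\Omega_j^+$. For $r>4$ we have $G_j=\psi_j^4g$, where $\psi_j$ is $g$-harmonic, $\frac12\leq\psi_j\leq1$ and $1-\psi_j\leq C/r$. These ends are thus uniformly asymptotically flat, and along a subsequence $\psi_j\to\psi$ smoothly on compact sets. Choose $r_1>5$ so that the spheres $r\geq r_1$ are mean convex for every $G_j$. No compact minimal surface reaches them, so $\{r\geq r_1\}$ lies in the exterior region of (BKKS).

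After increasing $r_1$, let $X^1,X^2,X^3$ be $g$-harmonic asymptotically flat coordinates on $r\geq r_1$ \cite{Bartnik}. The quotients $X^i/\psi_j$ are $G_j$-harmonic. Let $\xi$ be a fixed cut-off supported in $r>r_1$ and equal to $1$ for $r\geq2r_1$. The harmonic functions in (BKKS) have the form
\begin{equation}
u_j^i=\xi X^i/\psi_j+w_j^i\;,
\end{equation}
where $w_j^i$ decays at infinity, satisfies Neumann conditions, and solves $\nabla^2w_j^i=-\nabla^2(\xi X^i/\psi_j)$ in the metric $G_j$. The source is uniformly bounded and supported in $r_1\leq r\leq2r_1$. Integration by parts and Hardy's inequality on $r\geq r_1$ give
\begin{equation}
\|\nabla w^i_j\|_{L^2}^2\leq C\|w^i_j/r\|_{L^2(r\geq r_1)}\leq C\|\nabla w^i_j\|_{L^2}\;.
\end{equation}
Only the geometry of the end enters these constants. Hence $\nabla u_j^i$ is bounded in $L^2$ on the exterior region with $\{r>2r_1\}$ removed. The scalar curvature vanishes on the removed set, so \eqref{bkks} and the Cauchy-Schwarz inequality give
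\begin{equation}
\int_{r>2r_1}\frac{|\nabla\nabla u_j^i|^2}{|\nabla u_j^i|}\,dV\leq16\pi m_j+C\|R_j^-\|_{L^2}\;.
\end{equation}
By \eqref{mj} and \eqref{Rminus} the left side tends to zero.

Along a further subsequence the harmonic functions $w_j^i$ converge smoothly on compact subsets of $r>2r_1$, to limits $w^i$ of finite energy. The functions $u^i=X^i/\psi+w^i$ have vanishing Hessian in the metric $\psi^4g$. Their parallel gradients are linearly independent, because every non-trivial linear combination of the $X^i/\psi$ has infinite energy. Therefore $\psi^4g$ is flat, and $g$ is conformally flat for $r>2r_1$.

\medskip\noindent{\it Step 5: identification of the metric.} By analyticity the Cotton tensor of $g$ vanishes on all of $\M$. In a static vacuum this implies that, wherever $\kappa\neq0$, the equipotentials are umbilic and $D\kappa=0$ \cite{Robinson,BM}. Near infinity \eqref{gauss} then gives
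\begin{equation}\label{warp}
g=\frac{dN^2}{\kappa(N)^2}+\frac{\sigma}{\kappa(N)}\;,
\end{equation}
where $\sigma$ is a fixed metric of constant curvature on the sphere. By Birkhoff's theorem this region is Schwarzschild, so that $16m^2\kappa^2=(1-N^2)^4$. This identity extends to $\M$ by analyticity. Hence $N$ has no critical points and, its level sets being compact, \eqref{warp} holds on $\M=(0,1)\times S^2$. This is the Schwarzschild exterior.

\section{Entropy of the Infinite-Redshift Boundary}

\noindent By \eqref{def} and \eqref{komar}, $\bar\kappa\A=4\pi m$. Thus for every field other than Schwarzschild, and for every $0<b<\alpha$,
\begin{equation}
\bar\kappa\geq N^{-b}\;,\qquad \A\leq4\pi m\,N^{b}
\end{equation}
once $N$ is small enough. If $\bar\kappa/2\pi$ is read as a temperature and $\A/4$ as an entropy, the boundary has infinite temperature and zero entropy.

The Cauchy-Schwarz inequality shows that $\A$ never exceeds the geometric area, with equality exactly when $\kappa$ is constant on $S_N$, as the zeroth law would require. The vanishing of $\A$ expresses a concentration. For any $0<\epsilon<1$, the part of $S_N$ where $\kappa\geq\epsilon\bar\kappa$ has area at most $\A/\epsilon$, and yet it supplies at least the fraction $1-\epsilon$ of $F$.

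It remains to show that the boundary is a curvature singularity when $\alpha>0$. Suppose that $|\Ric|\leq CN^{-2-2b}$ for $N\leq\frac12$, with $b>0$. Along a gradient line of $N$, Eq.~\eqref{gauss} reads
\begin{equation}
\frac{d\kappa^2}{dN}=2N\,\Ric(\nu,\nu)\;.
\end{equation}
Follow the line upwards from any point, until it reaches the compact surface $N=\frac12$ or $\kappa$ tends to zero. Integration gives $\kappa\leq C'N^{-b}$ at the starting point, and so $\alpha\leq b$. This completes the proof of Theorem 1.

\subsection{Area of equipotential surfaces in the Gamma and Curzon metrics}\label{examples}

In the coordinates of \cite{LMS}, put $\Delta=1-2M/r$ and $\Sigma=\Delta+M^2r^{-2}\sin^2\theta$. The Gamma-metric has $N=\Delta^{\gamma/2}$ and
\begin{equation}
g=\Delta^{\gamma^2-\gamma}\Sigma^{1-\gamma^2}\left(\frac{dr^2}{\Delta}+r^2d\theta^2\right)+r^2\Delta^{1-\gamma}\sin^2\theta\,d\phi^2\;.
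\end{equation}
For $\gamma>0$ the region $r>2M$ satisfies (a)--(d), with $m=\gamma M$ and $n=1$. One finds
\begin{equation}
\kappa=\frac{\gamma M}{r^2}\,\Delta^{-(\gamma-1)^2/2}\,\Sigma^{(\gamma^2-1)/2}\;,\qquad
\kappa\,dA=\gamma M\sin\theta\,d\theta\,d\phi\;.
\end{equation}
The integral of $\Sigma^{(\gamma^2-1)/2}\sin\theta$ has a finite positive limit at $r=2M$. Hence
\begin{equation}
\alpha=\frac{(\gamma-1)^2}{\gamma}\;.
\end{equation}
Every finite positive exponent occurs, so no faster rate than a power can be asserted in Theorem 1.

For $\gamma>1$ we have $\kappa=O(N^{-\alpha})$ uniformly in $\theta$. Since $\Sigma\geq\Delta$ and $\Sigma\geq M^2r^{-2}\sin^2\theta$, both $h$ and $D\ln\kappa$ are $O(\kappa/N)$. By \eqref{vac}, $|\Ric|=O(\kappa^2/N^2)$, and the Kretschmann scalar is $O(N^{-4-4\alpha})$. Letting $\gamma\to1$ shows that uniqueness fails under the bound $O(N^{-4-\epsilon})$ for any fixed $\epsilon>0$.

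The geometric area behaves differently from $\A$. For $\gamma^2>3$ it is dominated by the polar caps, and
\begin{equation}
|S_N|=2\pi r^2\Delta^{(\gamma-1)^2/2}\int_0^\pi\Sigma^{(1-\gamma^2)/2}\sin\theta\,d\theta\sim\frac{64\pi M^2}{\gamma^2-3}\,\Delta^{2-\gamma}\;.
\end{equation}
The limit is finite and positive for $\gamma=2$ and infinite for $\gamma>2$, in line with \cite{KH}. The vanishing of the area found in \cite{LMS} is thus confined to $\gamma<2$, whereas $\A\to0$ for every $\gamma\neq1$.

For the Curzon metric, in spherical Weyl coordinates, $N=e^{-m/r}$ and
\begin{equation}
\kappa=\frac m{r^2}N^2\exp\left(\frac{m^2\sin^2\theta}{2r^2}\right)\;,\qquad \kappa\,dA=m\sin\theta\,d\theta\,d\phi\;.
\end{equation}
Here $\ln\bar\kappa\sim\tau^2/2$, so the value $\alpha=\infty$ also occurs.

\section{Electric Charge and the Third Law}

\noindent The third law concerns zero temperature, which Theorem 1 excludes in vacuum. We therefore add an electrostatic potential $\Phi=q/r+O(r^{-2})$. We keep (a)--(d), and assume that $\Phi$ tends uniformly to a constant $a$ as $N\to0$. With $\hat g=N^2g$ and $U=\ln N$, the Einstein-Maxwell equations are
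\begin{equation}\label{EM}
\widehat\Ric=2\,dU^2-2N^{-2}d\Phi^2\;,\qquad \nabla^2U=N^{-2}|\nabla\Phi|^2\;,\qquad
L\Phi\equiv\dv(N^{-2}\nabla\Phi)=0\;.
\end{equation}
In this section derivatives and norms refer to $\hat g$, while $\kappa$ and $dA$ keep their previous meaning. Thus
\begin{equation}\label{conf}
\kappa\,dA=|\nabla U|\,d\hat A\;,\qquad \kappa^2dA=|\nabla N|^2d\hat A\;.
\end{equation}

If $a=0$ the maximum principle gives $\Phi=0$, and Theorem 1 applies. Otherwise we may take $a>0$, and $\Phi$ has range $(0,a)$. Equations \eqref{EM} imply $L(N^2-\Phi^2)=0$. The function $N^2-\Phi^2+(a+a^{-1})\Phi-1$ is therefore annihilated by $L$. It tends to zero both at infinity and as $N\to0$, so it vanishes. This is the Weyl-Majumdar relation \cite{Majumdar},
\begin{equation}\label{WM}
N^2=(1-a\Phi)(1-\Phi/a)\;.
\end{equation}
Since $N>0$ for $0<\Phi<a$, we must have $a\leq1$. Expansion at infinity gives $2m=(a+a^{-1})q$. So $q\leq m$, with equality exactly when $a=1$.

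\subsection{Non-extremal charge}

For $a<1$ we use the classical reduction to vacuum \cite{Majumdar}. Define $\tilde N^2=(1-\Phi/a)/(1-a\Phi)$. From \eqref{WM},
\begin{equation}
N=\frac{(1-a^2)\tilde N}{1-a^2\tilde N^2}\;,\qquad
d\ln\tilde N=-\frac{1-a^2}{2a}\frac{d\Phi}{N^2}\;,\qquad
\widehat\Ric=2\,(d\ln\tilde N)^2\;.
\end{equation}
The second relation shows that $\ln\tilde N$ is $\hat g$-harmonic. Hence $(\tilde N^{-2}\hat g,\tilde N)$ is a vacuum solution satisfying (a)--(d), with the same equipotentials.

By \eqref{conf}, as $N\to0$ the quantities $\bar\kappa$ and $\A$ are asymptotic to their vacuum counterparts multiplied by $(1-a^2)^2$ and $(1-a^2)^{-2}$ respectively. The Schwarzschild solution corresponds to the Reissner-Nordstr\"om solution. Theorem 1 therefore gives case (i) or case (iii) of Theorem 2.

\subsection{Extremal charge}

For $a=1$ we have $N=1-\Phi$. Then \eqref{EM} says that $\hat g$ is flat and that $s=1/N$ is harmonic. Put $f(s)=\int|\nabla s|^2d\hat A$, the integral being over an equipotential. The flux of $\nabla s$ has magnitude $4\pi m$, so \eqref{conf} gives
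\begin{equation}\label{MPk}
\bar\kappa=\frac{f}{4\pi m s^3}\;,\qquad \A=\frac{(4\pi ms)^2}{f}\;.
\end{equation}
We repeat the computation of Sec.~\ref{mono} in the flat metric, with normal $\nabla s/|\nabla s|$. The Gauss equation is now $|h|^2=H^2-2K$, and \eqref{euler} still holds. We get
\begin{equation}
f'=-\int H|\nabla s|\,d\hat A\;,\qquad
f''=\int\left(|h|^2+\big|D\ln|\nabla s|\big|^2\right)d\hat A\geq\frac{f'^2}{f}-8\pi n\;,
\end{equation}
and $f'$ can only jump upwards at critical values. Since $f'\to0$ as $s\to1$, and $f''>0$ near $s=1$, convexity gives $f'>0$ and $f\to\infty$. The inequality for $f''$ says that
\begin{equation}
\left(\frac{f'}{2f}\right)^2-\frac{4\pi n}{f}
\end{equation}
is non-decreasing. Its limit lies in $[0,\infty]$. If the limit is positive, $f$ grows at least exponentially, and \eqref{MPk} gives case (iii).

If the limit is zero, then $(\sqrt f)'\leq\sqrt{4\pi n}$, so $f\leq4\pi ns^2$. The function $\omega=\ln\ln(1+s)$ diverges at the inner boundary, while the coarea formula gives
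\begin{equation}\label{L3}
\int_\M|\nabla\omega|^3d\hat V=\int_1^\infty\frac{f(s)\,ds}{(1+s)^3\ln^3(1+s)}<\infty\;.
\end{equation}
We claim that $(\M,\hat g)$ is then Euclidean space with finitely many points removed. This needs proof, since an incomplete flat manifold need not embed in $\mathbb R^3$. The argument is in the spirit of Zorich's global homeomorphism theorem \cite{Zorich}.

First, almost every plane in $\M$ is complete. For an orthonormal frame $(e_1,e_2,e_3)$, let $\rho$ be the radius of the largest open disc about the origin, in the span of $e_1,e_2$, on which the exponential map is defined. In a flat metric, translating each frame by a vector with fixed components in that frame is injective and preserves the measure on the frame bundle, wherever it is defined. By Fubini's theorem and \eqref{L3}, for almost every frame $\omega\circ\exp$ has gradient in $L^3$ on the disc of radius $\min(\rho,l)$, for every integer $l$. By Morrey's inequality in two dimensions it is bounded there. If $\rho$ were finite, the image of the disc would lie in a compact set by (c), and the disc could be enlarged. So $\rho=\infty$.

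Next, identify the flat end with the exterior of a ball in $\mathbb R^3$. Call a plane of $\mathbb R^3$ good if the inclusion of its distant part extends to a totally geodesic isometric immersion of the whole plane in $\M$. We have just shown that almost every plane is good. For $x\in\mathbb R^3$ and a unit vector $e$, follow the line $x+le$ inwards from $l=+\infty$ as a geodesic of $\M$. If it reaches $l=0$, call the endpoint $\iota(x,e)$. This map has an open domain, is continuous, and is a local isometry in $x$. For almost every $(x,e,e')$ the plane through $x$ spanned by $e,e'$ is good, and then $\iota(x,e)=\iota(x,e')$. By continuity $\iota$ is independent of $e$.

We thus have a local isometry $\iota:O\to\M$, equal to the identity near infinity, on an open set $O$ containing every good plane. Since $O$ is dense, extensions of $\iota$ are unique, and we take $O$ maximal. Almost every plane misses the compact set $Z=\mathbb R^3\setminus O$. A closed set with this property is totally disconnected. It also separates no ball, since any two points outside it can be moved slightly onto a plane that misses it.

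The map $\iota$ is injective. If $\iota(x)=\iota(x')$, there is a Euclidean motion $T$ with $Tx=x'$ and $\iota\circ T=\iota$ near $x$. This equality extends to the connected set $O\cap T^{-1}O$, and near infinity it says that $T$ is the identity.

The map $\iota$ is also onto. Otherwise take an isometric chart $\iota':B\to\M$, with $B$ a Euclidean ball, around a boundary point of the open set $\iota(O)$. After a Euclidean motion, $\iota'=\iota$ near some point of $B\cap O$, and hence on all of this connected set. Maximality gives $B\subset O$, a contradiction.

So $(\M,\hat g)=\mathbb R^3\setminus Z$. By Alexander duality and (d), $Z$ has $n$ components, and these are points $x_1,\dots,x_n$. The positive harmonic function $s$ diverges at each of them. B\^ocher's theorem then gives
\begin{equation}
\frac1N=1+\sum_{i=1}^n\frac{m_i}{|x-x_i|}\;,\qquad m_i>0\;,
\end{equation}
which is the Majumdar-Papapetrou field of $n$ black holes. For any such field $f\sim4\pi ns^2$, so by \eqref{MPk}
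\begin{equation}\label{MPlim}
\bar\kappa\sim\frac{nN}{m}\to0\;,\qquad \A\to\frac{4\pi m^2}{n}\;.
\end{equation}
This is case (ii), and the proof of Theorem 2 is complete.

\section{Conclusions}

\noindent The behaviour found in \cite{LMS} for the Gamma-metric depends neither on that solution nor on axial symmetry. Once the surface gravity and the area are weighted by the Komar mass, every field in the class considered here is either one of the known black holes or has infinite temperature and zero entropy. No singular boundary in this class imitates a horizon of finite temperature, and zero temperature occurs only for the regular extremal black holes. By \eqref{MPlim} their entropy remains positive. Hence the state required by the strong form of the third law, in which temperature and entropy vanish together, is not realized by any of these fields.

The theorems are statements of classical geometry. Reading $\bar\kappa$ and $\A$ as a temperature and an entropy on a singular boundary remains an analogy. Some condition like (c) is necessary: two black holes held apart by a conical strut have bounded $\kappa$, and the redshift is finite on the strut. We do not know whether (d) can be dropped from Theorem 1, or whether the electric potential may vary over the boundary in Theorem 2. Rotating fields and singularities formed in collapse are not covered.

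\end{document}
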